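\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ra}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{{\rm Re}\,}
\renewcommand{\Pr}{{\rm Pr}}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\pf}[1]{\vspace{1ex}\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\square$\par\vspace{1ex}}

\begin{document}

\title{\large\bf Strange attractors for two-dimensional doubly diffusive convection equations, uniformly in the artificial Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}
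\maketitle

\begin{abstract}
\noindent
The doubly diffusive convection equations and their artificial compressible approximation are studied on a two-dimensional layer with stress-free boundaries. For every Prandtl number, for narrow cells and for small Lewis number, it is proved that there is an attracting three-dimensional invariant manifold on which the return map is a small perturbation of the H\'enon family. As the thermal Rayleigh number varies, the system passes from a stable oscillation to chaos, and for a set of Rayleigh numbers of positive measure it has a strange attractor with an SRB measure. The construction is uniform in the artificial Mach number and includes the incompressible equations. This establishes, in the above parameter range, the transition to chaos found numerically by Knobloch, Moore, Toomre and Weiss and derived formally by Proctor and Weiss. The proof uses no computer assistance.
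\end{abstract}

\section{Introduction}

We study the long time behavior of solutions of the system
\begin{align}
\ep^2\del_t\phi+\div\bw&=0,\label{1.1}\\
\del_t\bw-\Pr\Delta\bw+\Pr\nabla\phi-\Pr\Ra_1\theta\be_2+\Pr\Ra_2\psi\be_2+\bw\cdot\nabla\bw&=\boldsymbol 0,\label{1.2}\\
\del_t\theta-\Delta\theta-\Ra_1w^2+\bw\cdot\nabla\theta&=0,\label{1.3}\\
\del_t\psi-d\Delta\psi-\Ra_2w^2+\bw\cdot\nabla\psi&=0.\label{1.4}
\end{align}
For $\ep=0$ these are the Boussinesq equations for a layer of fluid that is heated and salted from below. For $\ep>0$ they form the artificial compressible system of Chorin \cite{Ch}; see also Temam \cite{Te}. The unknowns $\phi$, $\bw=(w^1,w^2)$, $\theta$, $\psi$ measure how far pressure, velocity, temperature and salinity are from the motionless state, and $\be_2=(0,1)$. The parameters are the Prandtl number $\Pr$, the Lewis number $d$, the two Rayleigh numbers $\Ra_1^2$, $\Ra_2^2$ and the artificial Mach number $\ep$.

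The domain is $\Omega=(\R/\frac{2\pi}{\alpha}\mathbb Z)\times(0,\pi)$, and the boundary condition is
\begin{equation}\label{1.5}
\del_{x_2}w^1=w^2=\theta=\psi=0\quad\mbox{on }\{x_2=0,\pi\}.
\end{equation}
We require $w^1$ to be odd and the other unknowns to be even in $x_1$. Equivalently, the fluid fills a cell of width $\pi/\alpha$ with stress-free insulating side walls. Apart from the normalization of the depth, this is the setting of Hsia, Kagei, Nishida and Teramoto \cite{HKNT1,HKNT2}.

Our aim is to show that the oscillatory convection described by \eqref{1.1}--\eqref{1.5} can become chaotic, both for $\ep=0$ and for small $\ep>0$.

Let us recall what is known. Bona, Hsia, Ma and Wang \cite{BHMW} proved that for $\ep=0$, $\Pr>1$, $0<d<1$ and suitable $\Ra_2$ the motionless state loses stability through a Hopf bifurcation. In \cite{HKNT1,HKNT2} this bifurcation was shown to occur for small $\ep>0$ as well, with convergence of the periodic branch as $\ep\to0$. These results concern periodic solutions near the bifurcation point.

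What happens to the oscillations further on has been studied numerically and by asymptotic expansions. Huppert and Moore \cite{HM} observed aperiodic solutions. Knobloch, Moore, Toomre and Weiss \cite{MTKW,KMTW} found period doubling and chaos, and attributed them to a heteroclinic cycle between two steady rolls, of the saddle-focus type studied by Shilnikov \cite{Sh}. Proctor and Weiss \cite{PW} then considered narrow cells near the point where the oscillatory and the stationary bifurcations meet; see also \cite{KPW,Ru}. They derived the third order system
\begin{equation}\label{1.6}
\xi_1'=\xi_2,\qquad \xi_2'=\kappa\xi_2-(\lambda-\xi_3)\xi_1,\qquad \xi_3'=-\xi_3+\xi_1^2
\end{equation}
and located the heteroclinic cycle and the chaos in it by numerical integration. To our knowledge, the existence of chaotic solutions of \eqref{1.1}--\eqref{1.5} has not been proved. Strange attractors have been constructed for Boussinesq equations with specially designed space dependent terms \cite{Va} and for periodically forced parabolic equations \cite{LWY}. In the present problem only the constants in \eqref{1.1}--\eqref{1.5} are at our disposal.

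We shall prove the following. Let $\Pr>0$ be arbitrary, let $\alpha$ be large, and let $d>0$ and $\ep\ge0$ be small. Then for every $\Ra_2$ in a certain interval there is an interval of $\Ra_1$ on which \eqref{1.1}--\eqref{1.5} has an attracting three-dimensional invariant manifold, and the return map on this manifold is close to the H\'enon family. Both intervals are independent of $\ep$. It follows that there are horseshoes for an open set of Rayleigh numbers, and strange attractors for a set of positive measure.

Three difficulties have to be overcome. First, the heteroclinic cycle of \eqref{1.6} must be shown to exist. We use shooting, as was done for the Lorenz equations in \cite{HT}. The new ingredient is an explicit Lyapunov function in the half space $\xi_1>0$. It yields cycles with $\kappa$ arbitrarily close to $1$.

Second, \eqref{1.6} is not a center manifold reduction. Infinitely many horizontally averaged modes of the salinity evolve on the time scale of \eqref{1.6}, and one of them decays four times more slowly than the averaged mode $\xi_3$ which is retained. There is thus no spectral gap. Here the closeness of $\kappa$ to $1$ is decisive. The divergence of \eqref{1.6} is $\kappa-1$, and we find a trapping region near the cycle in which all Lyapunov exponents are at least $-2(1-\kappa)$. Over this region the neglected modes do decay much faster than the retained ones, and a smooth invariant manifold exists.

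Third, a derivative in time costs a factor $\ep^{-1}$, as was pointed out in \cite{HKNT1}. We therefore never form a Poincar\'e map in the infinite-dimensional space. The manifold is constructed from a map with fixed time, and a cross-section is taken only afterwards.

Several tools are due to others. The system \eqref{1.6} and the narrow cell limit come from \cite{PW,KPW}. The appearance of H\'enon-like maps near a saddle-focus connection is well known \cite{OS,Ho}; we include a proof because we need a quantitative version with no transversality assumption. The graph transform is that of \cite{HPS}. The $\ep$-weighted norm and the adjoint eigenfunction with a pressure component follow \cite{HKNT1}.

Section 2 fixes the notation, and section 3 quotes two results on finite-dimensional dynamics. The main results are stated in section 4. Section 5 treats the reduced system \eqref{1.6}, and section 6 the partial differential equations.

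\section{Preliminaries}

Throughout the paper $\alpha\ge1$ and
\[
K=1+\alpha^2,\qquad \Ra_0=K^{3/2}/\alpha,\qquad e_{jl}=\cos j\alpha x_1\sin lx_2\quad(j\ge0,\ l\ge1).
\]
We expand $w^2$, $\theta$, $\psi$ in the functions $e_{jl}$, $w^1$ in the functions $\sin j\alpha x_1\cos lx_2$, and $\phi$ in the functions $\cos j\alpha x_1\cos lx_2$ with $(j,l)\neq(0,0)$. For any such series we set
\[
\|f\|_{H^m}^2=\sum(j^2+l^2)^m|f_{jl}|^2 .
\]
This is a Sobolev norm of the periodic extension of $f$ in the variables $(\alpha x_1,x_2)$. The nonlinear terms of \eqref{1.2}--\eqref{1.4} respect the parities and are bounded bilinear maps $H^2\times H^2\to H^1$. The $L^2$ inner product is normalized as $(f,g)=4|\Omega|^{-1}\int_\Omega f\cdot g\,dx$, so that $(e_{11},e_{11})=1$ and $(e_{02},e_{02})=2$.

For $\ep>0$ the phase space $\mathcal X^\ep$ consists of all $u=(\phi,\bw,\theta,\psi)\in H^2$, with the norm $\|(\ep\phi,\bw,\theta,\psi)\|_{H^2}$. For $\ep=0$ we drop $\phi$, require $\div\bw=0$ and apply the Helmholtz projection to \eqref{1.2}. A solution means a mild solution that is continuous in $\mathcal X^\ep$. The one with initial value $u_0$ is written $u(t;u_0)$.

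The equations commute with the translation $x_1\mapsto x_1+\pi/\alpha$, which reverses the sense of rotation of a roll. We denote it by $\cS$. The same letter is used for the symmetry $(\xi_1,\xi_2,\xi_3)\mapsto(-\xi_1,-\xi_2,\xi_3)$ of \eqref{1.6}. We write $p\asymp q$ if $C^{-1}|q|\le|p|\le C|q|$.

\section{Known results on finite-dimensional dynamics}

The first result is Sternberg's linearization theorem for families.

\begin{prop}[\cite{IY}]\label{prop3.1}
Consider a $C^\infty$ family of vector fields with a parameter $\lambda$. Suppose that for $\lambda=\lambda_*$ there is a hyperbolic equilibrium whose eigenvalues satisfy no relation $\nu_i=\sum_jn_j\nu_j$ with integers $n_j\ge0$, $\sum n_j\ge2$. Then for every finite $k$ there are local coordinates, of class $C^k$ jointly in the point and in $\lambda$, in which the vector field is linear for all $\lambda$ near $\lambda_*$.
\end{prop}

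The second concerns perturbations of the H\'enon family
\[
H_{a,b}(X_1,X_2)=\big(1-aX_1^2+\sqrt b\,X_2,\ \pm\sqrt b\,X_1\big),
\]
where either sign is allowed. We regard it as a function of $(a,X)$ on $\mathcal D=[\frac14,3]\times[-2,2]^2$.

\begin{prop}[\cite{BC,MV,BY,BV}]\label{prop3.2}
There are $\frac85<a_1<a_2<2$ and $b_0>0$ with the following property. Let $0<b<b_0$, and let $\cG_a$ be a family of maps with
\begin{equation}\label{3.1}
\|\cG-H_{\cdot,b}\|_{C^3(\mathcal D)}\le b^3 .
\end{equation}

{\rm (i)} For $a=\frac12$ there is an attracting fixed point in $(-1,1)^2$. For every $a\in[a_1,a_2]$ there is a saddle fixed point in $(-1,1)^2$ with a transverse homoclinic orbit.

{\rm (ii)} For $a$ in a subset of $[a_1,a_2]$ of positive Lebesgue measure, the closure $\Lambda_a$ of the unstable manifold of this saddle is a strange attractor. That is, its basin has nonempty interior, and it contains a dense orbit along which the derivative grows exponentially. Moreover $\Lambda_a$ carries an ergodic SRB measure with a positive Lyapunov exponent, and Lebesgue almost every point of the basin is generic for this measure.
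\end{prop}

Part (i) is elementary. The map $X\mapsto1-aX^2$ has an attracting fixed point for $a=\frac12$. For $\frac85\le a<2$ its positive fixed point has a homoclinic orbit that avoids $0$. Both features persist under $C^1$ perturbations. As for (ii), a family satisfying \eqref{3.1} is H\'enon-like in the sense of \cite{MV,BV}. The attractor is due to Benedicks and Carleson \cite{BC} and to Mora and Viana \cite{MV}. The statements on the measure are in \cite{BY,BV}.

We fix $a_3\in(a_2,2)$ and $1<l_1<l_2<2$ with $a_3l_2^2-1<l_1$, and put $Q=[-l_1,l_1]^2$, $Q'=[-l_2,l_2]^2$. After decreasing $b_0$, \eqref{3.1} implies
\begin{equation}\label{3.2}
\cG_a(Q')\subset{\rm int}\,Q\qquad(\tfrac14\le a\le a_3).
\end{equation}
In particular, the invariant sets in Proposition \ref{prop3.2} lie in ${\rm int}\,Q$.

\section{Main results}

\begin{thm}\label{thm4.1}
Let $k\ge3$ and $0<b_1\le b_0$. There are constants $\kappa_*\in(0,1)$, $b\in(0,b_1)$, $\alpha_0\ge1$ and a $C^k$ function $\lambda(a)$ with $\lambda'(a)\ne0$ such that the following holds. For every $\alpha\ge\alpha_0$ and every $\Pr>0$ there are $d_0,\ep_0>0$ such that, if
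\[
0<d\le d_0,\qquad 0\le\ep\le\ep_0,\qquad |r-K^2-4\kappa_*K|\le1,
\]
then \eqref{1.1}--\eqref{1.5} with
\begin{equation}\label{4.1}
\Ra_1=\Ra_0\Big\{1+\frac{d(1+\Pr^{-1})}{2K^2}\big(r-16\lambda(a)\big)\Big\},\quad
\Ra_2=\frac{d\,\Ra_0}{K}\sqrt{(1+\Pr^{-1})r}
\end{equation}
and $\frac12\le a\le a_2$ has the following properties.

{\rm (i)} There are a three-dimensional $C^k$ manifold $\mathcal M_a\subset\mathcal X^\ep$, which is forward invariant and $\cS$-invariant, an open set $\mathcal O_a\supset\mathcal M_a$ in $\mathcal X^\ep$, and a continuous retraction $\pi:\mathcal O_a\to\mathcal M_a$. Every solution with $u_0\in\mathcal O_a$ is global, and
\[
\|u(t;u_0)-u(t;\pi u_0)\|_{\mathcal X^\ep}\le Ce^{-c\,dt}
\]
with $C,c>0$ independent of $\ep$ and $d$.

{\rm (ii)} There is a cross-section $\Sigma_a\subset\mathcal M_a$, parametrized by ${\rm int}\,Q$, such that every orbit in $\mathcal M_a$ meets $\Sigma_a\cup\cS\Sigma_a$. The passage from $\Sigma_a$ to $\cS\Sigma_a$, followed by $\cS$, is the restriction of a family $\cG_a$ with $\|\cG-H_{\cdot,b}\|_{C^k(\mathcal D)}\le b^3$.

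{\rm (iii)} For $a=\frac12$ there is an orbitally asymptotically stable periodic solution. For every $a\in[a_1,a_2]$ the flow on $\mathcal M_a$ contains a suspended horseshoe. It therefore has infinitely many periodic solutions and positive topological entropy.

{\rm (iv)} For $a$, and hence for $\Ra_1$, in a set of positive Lebesgue measure there is a strange attractor $\mathcal A\subset\mathcal M_a$. It is a compact invariant set whose basin has nonempty interior in $\mathcal X^\ep$. It contains an orbit with a positive Lyapunov exponent which, together with its image under $\cS$, is dense in $\mathcal A$. It carries an SRB measure $\mathfrak m$, and
\[
\lim_{t\to\infty}\frac1t\int_0^tg(u(s;u_0))\,ds=\int g\,d\mathfrak m
\]
for all continuous $\cS$-invariant functions $g$ on $\mathcal X^\ep$, whenever $\pi u_0$ lies in a certain subset of full Lebesgue measure of the basin of $\mathcal A$ in $\mathcal M_a$.
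\end{thm}

\begin{rem}\rm
Since $b_1$ is arbitrary, (ii) also yields any prescribed finite part of the period doubling sequence. Given $N$, if $b_1$ is small, then $\cG_a$ has attracting cycles of periods $1,2,4,\dots,2^N$ at suitable values of $a$, because the quadratic family has them.

The theorem has the following limitations. The bounds $\alpha_0$, $d_0$, $\ep_0$ are not explicit, so the parameter values computed in \cite{KMTW} are not covered. The attractors are local, and they attract within the symmetry class of section 1. The parameter set in (iv) may depend on $\ep$, although the intervals in (i)--(iii) do not.
\end{rem}

Theorem \ref{thm4.1} rests on a result for the reduced system. For fixed $\kappa$ we add the equation $\lambda'=0$ to \eqref{1.6}, and denote by $\varphi_\tau$ the resulting flow in the variable $\zeta=(\xi,\lambda)\in\R^4$.

\begin{thm}\label{thm4.2}
Let $k\ge3$ and $0<b_1\le b_0$. There are $\lambda_*>\frac14$ and $\kappa_*$ with $0<1-\kappa_*<\frac1{8(k+1)}$ such that \eqref{1.6} with $\kappa=\kappa_*$ has the following properties.

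{\rm (i)} For $\lambda=\lambda_*$ the equilibria $P_\pm=(\pm\sqrt\lambda,0,\lambda)$ are saddle-foci joined by a heteroclinic cycle.

{\rm (ii)} There are $b\in(0,b_1)$, a $C^k$ function $\lambda(a)$ on $[\frac14,3]$ with $\lambda'(a)\neq0$, and a $C^k$ family of cross-sections $\Sigma^0_a$ for $\lambda=\lambda(a)$, with coordinates $(X_1,X_2)$, such that the passage from $\Sigma^0_a$ to $\cS\Sigma^0_a$, followed by $\cS$, defines a family $\cG^0_a$ with
\[
\|\cG^0-H_{\cdot,b}\|_{C^k(\mathcal D)}\le\tfrac12b^3 .
\]

{\rm (iii)} Regard $Q'$ as a subset of $\Sigma^0_a$. The set
\[
\cU=\{\varphi_\tau(\xi,\lambda(a));\ \xi\in Q'\cup\cS Q',\ \tfrac13\le a\le a_3,\ \tau\ge-2\}
\]
is compact and forward invariant, and
\begin{equation}\label{4.2}
\|D\varphi_\tau(\zeta)^{-1}\|\le Ce^{2(1-\kappa_*)\tau}\qquad(\zeta\in\cU,\ \tau\ge0).
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{thm4.2}}

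In this section $\frac12\le\kappa\le1$ and $\lambda\ge\frac14$. In the variables $A=\xi_1/\sqrt\lambda$ and $B=\xi_3/\lambda-1$, the system \eqref{1.6} reads
\begin{equation}\label{5.1}
A''=\kappa A'+\lambda AB,\qquad B'=-B+A^2-1,
\end{equation}
and $P_\pm$ become $(A,A',B)=(\pm1,0,0)$. The eigenvalues at $P_\pm$ are the roots of $s(s-\kappa)(s+1)=2\lambda$. The left-hand side is nonpositive on $(-\infty,-1]\cup[0,\kappa]$, and on $(-1,0)$ it is at most $|s|(1-s^2)<\frac12$. Hence there is exactly one real root $s$, and $s>\kappa$. The other roots are $\nu=-\rho+i\omega$ and $\bar\nu$, where $\omega>0$ and
\begin{equation}\label{5.2}
2\rho-s=1-\kappa .
\end{equation}
Thus $P_\pm$ are saddle-foci with one-dimensional unstable manifolds.

Let $\Gamma$ be the unstable branch of $P_-$ that leaves in the direction $(1,s,-\frac2{s+1})$. On $\Gamma$ we have $B>-1$, because $(B+1)'=-(B+1)+A^2$. As long as $-1<A<0$ we have $B<0$, hence $A''\ge\kappa A'$ and $A'\ge\kappa(A+1)$. So $\Gamma$ reaches $A=0$ in finite time with $A'>0$. We take this time as $\tau=0$ and distinguish two cases:
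\begin{itemize}
\item[(E)] $\Gamma$ enters the set $\{A>1,\ A'>0,\ B>0\}$ while $A$ is still positive;
\item[(R)] $A$ has a zero at some $\tau>0$.
\end{itemize}
The set in (E) is forward invariant, so the two cases exclude each other. The zeros of $A$ are simple, because the line $A=A'=0$ is invariant. Hence (E) and (R) are both open conditions on $(\kappa,\lambda)$.

The solution exists as long as $A$ or $B$ stays bounded. We shall use the following observation.
\begin{itemize}
\item[($*$)] If $A>0$ for $\tau>0$, and if $A\ge2$ and $A'>0$ from some time on, then (E) holds.
\end{itemize}
Indeed, otherwise $-1<B\le0$ from that time on. The solution is then global and $B'\ge3$, which is absurd.

\begin{lem}\label{lem5.1}
If $\lambda>\frac14$ and neither {\rm (E)} nor {\rm (R)} holds, then $\Gamma$ converges to $P_+$.
\end{lem}

\pf{Proof} We have $A>0$ for $\tau>0$. Put $v=A'/A$. Then $\lambda B=v'+v^2-\kappa v$, and the second equation of \eqref{5.1} becomes
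\[
\lambda(A^2-1)=v''+2vv'+(1-\kappa)v'+v^2-\kappa v .
\]
We introduce
\[
\mathcal L=Av\Big(v'+\frac{v^2}3+\frac{1-\kappa}2v\Big)+\lambda\Big(A-\frac{A^3}3\Big).
\]
Differentiating and using the preceding identity, we find
\begin{equation}\label{5.3}
\mathcal L'=A\Big\{(v')^2+v^2\Big(\frac{v^2}3-\frac{1+\kappa}2v+\kappa\Big)\Big\}.
\end{equation}
The quadratic polynomial in \eqref{5.3} is positive, since $3(1+\kappa)^2<16\kappa$ for $\frac12\le\kappa\le1$. So $\mathcal L$ is nondecreasing.

At a critical point of $A$ we have $\mathcal L=\lambda(A-A^3/3)$. The critical values of $A$ on $\tau>0$ are therefore bounded. If $A$ were unbounded, it would eventually increase to infinity, and ($*$) would give (E). Hence $A$ and $B$ are bounded and the solution is global. Then $A''-\kappa A'$ is bounded. So is $A'$, since otherwise $A'$ would grow exponentially.

The $\omega$-limit set of $\Gamma$ is thus a compact invariant subset of $\{A\ge0\}$. Suppose that it contains a point with $A=0$. Then $A'=0$ at that point, so the limit set also contains the equilibrium $(0,0,-1)$. Consequently $B$ is arbitrarily close to $-1$ on arbitrarily long time intervals. The function $U=e^{-\kappa\tau/2}A$ satisfies
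\begin{equation}\label{5.4}
U''=(\lambda B+\kappa^2/4)\,U .
\end{equation}
Since $\lambda>\kappa^2/4$, Sturm's comparison theorem gives a zero of $U$, a contradiction.

The limit set therefore lies in $\{A>0\}$. By \eqref{5.3} and LaSalle's principle, $v=0$ on it. This forces $B=0$ and $A=1$. \qed

Suppose that $\Gamma$ converges to $P_+$. The local invariant manifolds of $P_\pm$ depend analytically on $\lambda$. Evaluating an analytic defining function of the local stable manifold of $P_+$ at $\Gamma(\tau_1)$, for a large fixed $\tau_1$, we obtain an analytic function of $\lambda$. We call it the splitting function.

\begin{lem}\label{lem5.2}
For every sufficiently small irrational $\beta>0$ there is a point $(\kappa_*,\lambda_*)$, with $\lambda_*>\frac14$ and $0<1-\kappa_*\le C\beta$, at which $\Gamma$ converges to $P_+$ and $2\rho=(1+\beta)s$. For fixed $\kappa=\kappa_*$ the splitting function has a zero of finite order $m\ge1$ at $\lambda_*$.
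\end{lem}

\pf{Proof} For $(\kappa,\lambda)=(1,\frac14)$, equation \eqref{5.4} reads $U''=\frac14(B+1)U$. So $U$ is convex and increasing for $\tau>0$. Then $A$ increases without bound, and (E) holds by ($*$). By openness, (E) holds at $(1,\lambda_1)$ for some $\lambda_1>\frac14$.

Next let $\kappa=1$ and let $\lambda$ be large. Put $\varrho=\lambda^{-1/3}$, $B=\varrho\tilde B$, and use the time $\tau/\varrho$. Then
\[
\ddot A=\varrho\dot A+A\tilde B,\qquad\dot{\tilde B}=-\varrho\tilde B+A^2-1 .
\]
For $\varrho=0$ the point $P_-$ is still hyperbolic, and
\[
\big(\dot A^2-\tilde B(A^2-1)\big)^{\textstyle\cdot}=-(A^2-1)^2 .
\]
Hence $\tilde B(A^2-1)>\dot A^2\ge0$ along $\Gamma$. It follows that $|A|<1$ and that $\tilde B$ is negative and decreasing, for all time. The equation $\ddot A=\tilde BA$ is then oscillatory, so (R) holds for $\varrho=0$, and therefore for small $\varrho$. We fix $\lambda_2>\lambda_1$ such that (R) holds at $(1,\lambda_2)$. For all $\kappa$ close to $1$, (E) holds at $(\kappa,\lambda_1)$ and (R) holds at $(\kappa,\lambda_2)$.

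For small $\beta$ the equation $1-\kappa=\beta s(\kappa,\lambda)$ defines a continuous curve $\kappa=\kappa_\beta(\lambda)$, $\lambda_1\le\lambda\le\lambda_2$, on which $0<1-\kappa\le C\beta$. By \eqref{5.2}, $2\rho=(1+\beta)s$ on this curve. Since the curve is connected, it contains a point $(\kappa_*,\lambda_*)$ where neither (E) nor (R) holds. Lemma \ref{lem5.1} applies at this point.

Now fix $\kappa=\kappa_*$, and let $\mathcal C$ be the closed set of $\lambda\in[\lambda_1,\lambda_2]$ for which neither (E) nor (R) holds. Near any of its points, $\mathcal C$ is the zero set of the splitting function. Indeed, if that function is small and nonzero, then $\Gamma$ leaves $P_+$ close to one of its two unstable branches. One of them lies in the set in (E). The other is $\cS\Gamma$, on which $A$ has a simple zero.

By analyticity, every point of $\mathcal C$ is either isolated or interior. The set of non-isolated points is thus open and closed, and it does not contain $\lambda_1$. So it is empty, and the zero at $\lambda_*$ has finite order. \qed

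\pf{Proof of Theorem \ref{thm4.2}} We fix an irrational $\beta<\frac17$ in Lemma \ref{lem5.2}, so small that $1-\kappa_*<\frac1{8(k+1)}$. The orbits $\Gamma$ and $\cS\Gamma$ form the cycle in (i). We prove (ii) in three steps, and then (iii).

\vspace{1ex}
{\it Step 1: the return map.} At $\lambda_*$ the ratio $2\rho/s$ is irrational, so the eigenvalues $s,\nu,\bar\nu$ are nonresonant. By Proposition \ref{prop3.1} there are $C^{k+6}$ coordinates $(y,z)\in\R\times\mathbb C$ near $P_-$ in which
\[
y'=s(\lambda)y,\qquad z'=\nu(\lambda)z .
\]
We may assume that they cover $|y|,|z|\le2$ and that $\Gamma$ leaves along the positive $y$-axis. On the cylinder $\{|z|=1\}$ we use the coordinates $y$ and $\vartheta=\arg z$.

Follow the flow along $\Gamma$ from $\{y=1\}$ to $\cS\{|z|=1\}$, and apply $\cS$. This gives a local diffeomorphism
\[
z\mapsto(y,\vartheta)=\big(\sigma(\lambda)+\re(c_1z)+O(|z|^2),\ \re(c_2z)+O(|z|^2)\big).
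\]
Here we have rotated $z$ to remove the constant term in $\vartheta$. The complex numbers $c_1(\lambda)$, $c_2(\lambda)$ are linearly independent over $\R$. Since $\{y=0\}$ is the stable manifold, $\sigma$ is the splitting function multiplied by a nonvanishing $C^{k+5}$ factor. Thus
\[
\sigma(\lambda)=(\lambda-\lambda_*)^m\sigma_1(\lambda),\qquad\sigma_1(\lambda_*)\ne0 .
\]

A point of the cylinder with $y=e^{-sT}$ reaches $\{y=1\}$ after the time $T$, at $z=e^{\nu T+i\vartheta}$. In the coordinates $(T,\vartheta)$ the return map is therefore
\begin{equation}\label{5.5}
e^{-s\bar T}=\sigma(\lambda)+F_1(T,\vartheta,\lambda),\qquad\bar\vartheta=F_2(T,\vartheta,\lambda),
\end{equation}
where $F_i=\re(c_iz)+O(|z|^2)$.

For $\lambda=\lambda_*$ let $t_n\asymp n$ be the successive positive zeros of $\re(c_1\nu e^{\nu T})$, and put $\delta=e^{-\rho(\lambda_*)t_n}$. We take $n$ large. The constants in Steps 1--3 do not depend on $n$. In the region $|T-t_n|\le1$, $|\lambda-\lambda_*|\le n^{-2}$, a derivative of $F_i$ that contains $j$ differentiations in $\lambda$ is $O(n^j\delta)$.

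At the point $(t_n,0,\lambda_*)$ we have $c_1\nu z=i\gamma_n$, where $\gamma_n\asymp\delta$ is real and alternates in sign. Up to errors $O(\delta^2)$ we have at this point $\del_TF_1=0$ and
\[
F_1=\frac{\gamma_n\omega}{|\nu|^2},\quad\del_T^2F_1=-\gamma_n\omega,\quad\del_\vartheta F_1=\frac{\gamma_n\rho}{|\nu|^2},\quad\del_TF_2=-\gamma_n\,{\rm Im}\frac{c_2}{c_1}.
\]
By the implicit function theorem, the equations
\[
\del_TF_1=0,\qquad F_2=\vartheta
\]
have a solution $T_n(\lambda)=t_n+O(n^{-1})$, $\vartheta_n(\lambda)=O(\delta)$ for $|\lambda-\lambda_*|\le n^{-2}$. Its $j$-th derivative is $O(n^j)$.

From now on $F_i$ and their derivatives are evaluated at $(T_n,\vartheta_n,\lambda)$. Then $F_1$, $\del_T^2F_1$, $\del_\vartheta F_1$, $\del_TF_2$ are all $\asymp\delta$. We set
\[
E=e^{-sT_n},\qquad\varsigma=\frac{2sE}{\del_T^2F_1},\qquad J=\frac{\del_\vartheta F_1\,\del_TF_2}{sE}.
\]
With $s$ and $\rho$ taken at $\lambda_*$ in the exponents, we have
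\begin{equation}\label{5.6}
\varsigma\asymp e^{-(1-\beta)st_n/2},\qquad J\asymp e^{-\beta st_n},\qquad E\asymp\delta\varsigma,\qquad\delta\asymp J\varsigma .
\end{equation}
The $j$-th derivative in $\lambda$ of each of $E$, $\varsigma$, $J$, $F_1$ is $O(n^j)$ times the quantity itself.

\vspace{1ex}
{\it Step 2: the parameter.} Put
\[
N(\lambda)=\sigma+F_1-E,\qquad M(\lambda)=-\frac{N}{sE\varsigma}.
\]
We choose the parity of $n$ so that $F_1$ and $\sigma_1(\lambda_*)$ have opposite signs. Since $E=o(\delta)$, the function $N$ has a zero $\lambda_n>\lambda_*$ with $\lambda_n-\lambda_*\asymp\delta^{1/m}$. For $|\lambda-\lambda_n|\le\frac12(\lambda_n-\lambda_*)$ we have
\[
N'\asymp\delta^{1-1/m},\qquad N^{(j)}=O(\delta^{1-j/m})\quad(1\le j\le k).
\]
Let $\ell=\varsigma(\lambda_n)^2\delta^{1/m}$. As $sE\varsigma\asymp\delta\varsigma^2$, the function $x\mapsto M(\lambda_n+\ell x)$ differs by $o(1)$ in $C^k$, on any bounded interval, from a linear function with slope $\asymp1$. The equation $M(\lambda)=a$ therefore defines a function $\lambda(a)$ on $[\frac14,3]$ with $\lambda'(a)\neq0$. Moreover $\lambda(a)-\lambda_n$ is $O(\ell)$ in $C^k$.

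Since $n\ell=O(\varsigma)$, differentiation in $a$ does not increase any of the above bounds. Put $b=|J(\lambda_n)|$. Then $J=\pm b(1+O(\varsigma))$ in $C^k$.

\vspace{1ex}
{\it Step 3: rescaling.} Introduce the coordinates $Z_1,Z_2$ by
\[
T=T_n+\varsigma Z_1,\qquad\vartheta=\vartheta_n+\varsigma\,\del_TF_2\,b^{-1/2}Z_2,
\]
and let $|Z_1|,|Z_2|\le6$. By \eqref{5.6}, $\vartheta-\vartheta_n=O(\varsigma^2)$. Taylor's formula in \eqref{5.5} gives
\begin{align*}
Ee^{-s\varsigma\bar Z_1}&=E+sE\varsigma\big(-a+Z_1^2+Jb^{-1/2}Z_2\big)+O(\delta\varsigma^3),\\
\bar\vartheta-\vartheta_n&=\varsigma\,\del_TF_2\,Z_1+O(\delta\varsigma^2).
\end{align*}
The remainders are estimated in $C^k$ with respect to $(a,Z)$. Using \eqref{5.6} again, we obtain
\[
\bar Z_1=a-Z_1^2\mp\sqrt b\,Z_2+O(\varsigma),\qquad\bar Z_2=\sqrt b\,Z_1+O(\varsigma).
\]
The substitution $(Z_1,Z_2)=(aX_1,\mp aX_2)$ turns this into $H_{a,b}+O(\varsigma)$. Since $\beta<\frac17$, \eqref{5.6} shows that $b\to0$ and $\varsigma=o(b^3)$ as $n\to\infty$. This proves (ii).

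\vspace{1ex}
By \eqref{3.2}, the set $\cU$ is compact and forward invariant. The derivative of the map $(a,X)\mapsto(a,\cG^0_a(X))$ is bounded on $\mathcal D$ by an absolute constant $C_0\ge2$, and each passage takes a time at least $t_n-1$. A time interval of length $\tau$ contains at most $\tau/(t_n-1)$ full passages. Hence
\[
\|D\varphi_\tau(\zeta)\|\le C_n\,C_0^{\,\tau/(t_n-1)}\qquad(\zeta\in\cU,\ \tau\ge0).
\]
The constant $C_n$ accounts for the changes of coordinates, the two incomplete passages and the derivative of the passage time. The divergence of \eqref{1.6} is constant, so $\det D\varphi_\tau=e^{-(1-\kappa_*)\tau}$. For a $4\times4$ matrix $P$ we have $\|P^{-1}\|\le\|P\|^3/|\det P|$. Thus \eqref{4.2} holds once $n$ is so large that $3\log C_0\le(1-\kappa_*)(t_n-1)$. We fix such an $n$. \qed

\section{Proof of Theorem \ref{thm4.1}}

We take $\kappa_*$, $b$, $\lambda(a)$ and $\cU$ from Theorem \ref{thm4.2}. The plan is to write \eqref{1.1}--\eqref{1.5} as a small perturbation of the product of \eqref{1.6} with a linear contraction, and then to construct an invariant graph over $\cU$.

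We begin with the thermal problem at its critical Rayleigh number. For $V=(\phi,\bw,\theta)$ let
\[
LV=\big(\ep^{-2}\div\bw,\ \Pr(-\Delta\bw+\nabla\phi-\Ra_0\theta\be_2),\ -\Delta\theta-\Ra_0w^2\big),
\]
with the modification of section 2 if $\ep=0$. Let $\Phi=(\phi_0,\bw_0,\theta_0)$ be given by
\[
\phi_0=-\frac K{\alpha^2}\cos\alpha x_1\cos x_2,\quad
\bw_0=\Big(-\frac1\alpha\sin\alpha x_1\cos x_2,\ e_{11}\Big),\quad
\theta_0=\frac{\Ra_0}Ke_{11},
\]
and define
\[
[V]=\Pr^{-1}(\bw,\bw_0)+(\theta,\theta_0)-\ep^2(\phi,\phi_0).
\]
A direct computation gives $L\Phi=0$, $[LV]=0$ for all $V$, and
\[
[\Phi]=m_0-\ep^2K^2/\alpha^4,\qquad m_0=(1+\Pr^{-1})K/\alpha^2 .
\]
For small $\ep$ we put $\mathcal QV=V-[V]\Phi/[\Phi]$.

\begin{lem}\label{lem6.1}
There are $\ep_1,\gamma,C>0$, depending on $\alpha$ and $\Pr$, with the following property. For $0\le\ep\le\ep_1$ the space $\{V\in H^2;\,[V]=0\}$ has an $\cS$-invariant Hilbert norm $|||\cdot|||$, equivalent to $\|(\ep\phi,\bw,\theta)\|_{H^2}$ uniformly in $\ep$, such that
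\[
|||\mathcal QV(t)|||^2\le e^{-2\gamma t}|||\mathcal QV(0)|||^2+C\int_0^te^{-2\gamma(t-s)}\|F(s)\|_{H^1}^2\,ds
\]
whenever $\del_tV+LV=F$ and the $\phi$-component of $F$ vanishes.
\end{lem}

\pf{Proof} The equation decouples into Fourier modes. Fix $(j,l)$ and put
\[
\varkappa=\alpha^2j^2+l^2,\quad n_1=\frac{\alpha j}{\sqrt\varkappa},\quad n_2=\frac l{\sqrt\varkappa},\quad R=\sqrt\Pr\,\Ra_0,\quad\Omega_\ep=\frac{\sqrt{\Pr\,\varkappa}}\ep .
\]
Write $(w^1_{jl},w^2_{jl})=\sqrt\Pr\,\{v(-n_2,n_1)+g(n_1,n_2)\}$ and $q=\ep\phi_{jl}$, and write $\theta$ for $\theta_{jl}$. Thus $v$ is the solenoidal and $g$ the potential part of the velocity. For $\boldsymbol y=(v,\theta)$ we obtain
\begin{gather*}
\dot{\boldsymbol y}=-\mathsf M\boldsymbol y+(0,Rn_2g)+(f_1,f_2),\qquad
\mathsf M=\begin{pmatrix}\Pr\,\varkappa&-Rn_1\\-Rn_1&\varkappa\end{pmatrix},\\
\dot g=-\Pr\,\varkappa g+\Omega_\ep q+Rn_2\theta+f_3,\qquad\dot q=-\Omega_\ep g,
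\end{gather*}
where $|f|\le C|F_{jl}|$. If $j=0$, then $v$ is absent. If $l=0$, then $v$ and $\theta$ are absent. If $\ep=0$, then $g$ and $q$ are absent, and only the estimate \eqref{6.1} below is needed.

For $j,l\ge1$ the determinant of $\mathsf M$ has the sign of $\varkappa^3/(\alpha j)^2-\Ra_0^2$. Since $\alpha\ge1$, it is positive except for $(j,l)=(1,1)$, where it vanishes. Let $\hat{\boldsymbol y}$ be the orthogonal projection of $\boldsymbol y$ onto the range of $\mathsf M$. Then $\mathsf M\hat{\boldsymbol y}\cdot\hat{\boldsymbol y}\ge c_0\varkappa|\hat{\boldsymbol y}|^2$ and $|\mathsf M\boldsymbol y|\le C\varkappa|\hat{\boldsymbol y}|$, with $c_0,C>0$ independent of $(j,l)$. Hence
\begin{equation}\label{6.1}
\frac d{dt}|\hat{\boldsymbol y}|^2\le-c_0\varkappa|\hat{\boldsymbol y}|^2+Cg^2+C\varkappa^{-1}|f|^2 .
\end{equation}

We subtract the hydrostatic pressure by setting $\tilde q=q+Rn_2\theta/\Omega_\ep$. Then
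\[
\dot g=-\Pr\,\varkappa g+\Omega_\ep\tilde q+f_3,\qquad
|\dot{\tilde q}+\Omega_\ep g|\le C\ep\big\{\sqrt\varkappa\,(|\hat{\boldsymbol y}|+|g|)+\varkappa^{-1/2}|f|\big\}.
\]
Let $\mathcal E'=g^2+\tilde q^2-\Pr\,g\tilde q/\Omega_\ep$. Since $\varkappa\ge1$ and $\Omega_\ep^{-1}\le C\ep\varkappa^{-1/2}$, we find
\[
\frac d{dt}\mathcal E'\le-\Pr(\varkappa g^2+\tilde q^2)+2|gf_3|+C\ep\big\{\varkappa(|\hat{\boldsymbol y}|^2+g^2)+\tilde q^2+\varkappa^{-1}|f|^2\big\}.
\]
Put $\mathcal E_{jl}=|\hat{\boldsymbol y}|^2+C_1\mathcal E'$. We choose first $C_1$ large and then $\ep_1$ small. Then $\mathcal E_{jl}\asymp|\hat{\boldsymbol y}|^2+g^2+\tilde q^2$, and
\[
\frac d{dt}\mathcal E_{jl}\le-2\gamma\mathcal E_{jl}+C\varkappa^{-1}|f|^2
\]
with $\gamma>0$ independent of $j$, $l$ and $\ep$.

Define $|||V|||^2=\sum(j^2+l^2)^2\mathcal E_{jl}$. For $\Phi$ we have $\hat{\boldsymbol y}=0$ and $g=\tilde q=0$. So $|||V|||=|||\mathcal QV|||$, and this seminorm is uniformly equivalent to the distance of $V$ from $\R\Phi$. The functional $[\,\cdot\,]$ is uniformly bounded, and $[\Phi]\ge m_0/2$ for small $\ep$. The equivalence of norms on $\{[V]=0\}$ follows. Finally we sum over the modes, using $\varkappa\ge j^2+l^2$. \qed

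We now derive the reduced system. Let $f(\xi,\lambda)$ be the right-hand side of \eqref{1.6} with $\kappa=\kappa_*$. The Rayleigh numbers are given by \eqref{4.1}, with $\lambda(a)$ replaced by a variable $\lambda$ in a fixed bounded interval.

\begin{lem}\label{lem6.2}
Let $\delta>0$ and $\varrho>0$. There is $\alpha_0$ such that for $\alpha\ge\alpha_0$ and $\Pr>0$ there are $d_0,\ep_0>0$ with the following property. For $d$, $\ep$, $r$ as in Theorem {\rm\ref{thm4.1}}, a linear isomorphism $u\mapsto(\xi,\eta)\in\R^3\times\mathcal H$ and the time change $\tau=4dt$ transform \eqref{1.1}--\eqref{1.5} into an $\cS$-equivariant system
\begin{equation}\label{6.2}
\xi'=f(\xi,\lambda)+g_1(\xi,\lambda,\eta),\qquad\eta'=-\mathscr A\eta+\mathscr Bg_2(\xi,\lambda,\eta).
\end{equation}
Here $\mathcal H$ is a Hilbert space, $g_2$ takes values in a Hilbert space $\mathcal H_1$, and $\mathscr A$, $\mathscr B$ are linear operators independent of $\lambda$. Moreover:

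{\rm (a)} $\|e^{-\tau\mathscr A}\|\le e^{-\tau/4}$;

{\rm (b)} for continuous $g$, the solution of $\eta'=-\mathscr A\eta+\mathscr Bg$, $\eta(0)=0$ is continuous in $\mathcal H$, and $\sup\|\eta\|\le5\sup\|g\|_{\mathcal H_1}$;

{\rm (c)} $g_1$ and $g_2$ are smooth, with $C^{k+1}$ norms at most $\delta$ on the set $|\xi|\le\varrho$, $\|\eta\|\le2$.
\end{lem}

\pf{Proof} Put
\[
\mu=\frac{r-16\lambda}K,\qquad\kappa=\frac{\mu-K}4 .
\]
Then $r-K\mu=16\lambda$ and $r\asymp K^2$, and $\kappa=\kappa_*+O(K^{-1})$ together with its derivatives in $\lambda$. Formula \eqref{4.1} says that $\Ra_1=\Ra_0+d\mu_1$ and $\Ra_2^2=d^2m_0r$, where $\mu_1=Km_0\mu/(2\Ra_0)$.

We write $(\phi,\bw,\theta)=dV$ and $\psi=\Ra_2\Psi$. From now on $\bw$ and $\theta$ denote the components of $V$. The equations become
\[
\del_tV+LV=d\,\mathcal N,\qquad\del_t\Psi=d\,(\Delta\Psi+w^2-\bw\cdot\nabla\Psi),
\]
where
\[
\mathcal N=\big(0,\ \Pr(\mu_1\theta-m_0r\Psi)\be_2-\bw\cdot\nabla\bw,\ \mu_1w^2-\bw\cdot\nabla\theta\big).
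\]
We decompose
\[
V=c\,\Phi+\sqrt d\,Y,\quad[Y]=0,\qquad\Psi=\Psi_{11}e_{11}+\Psi_{02}e_{02}+K^{-2}W,
\]
with $W$ orthogonal to $e_{11}$ and $e_{02}$. Let $\Pi$ be the orthogonal projection onto such functions. We set $\eta=(W,Y)$ and $\|\eta\|^2=\|W\|_{H^2}^2+|||Y|||^2$.

The operator $D=\bw_0\cdot\nabla$ is skew-symmetric. In the variables $(\alpha x_1,x_2)$ it does not depend on $\alpha$, so $D:H^2\to H^1$ is bounded uniformly in $\alpha$. One computes
\[
De_{11}=\tfrac12e_{02},\qquad De_{02}=e_{13}-e_{11}.
\]
By skew-symmetry, the coefficients of $e_{11}$ and $e_{02}$ in $DW$ are $0$ and $-\frac12W_{13}$. Also, for $V=c\,\Phi$ the quadratic terms drop out of $[\mathcal N]$, and $[\mathcal N]=m_0(\mu c-r\Psi_{11})$. In the time $\tau$ we therefore obtain
\begin{align*}
4c'&=\mu c-r\Psi_{11}+\cdots,\\
4\Psi_{11}'&=-K\Psi_{11}+c\,(1+\Psi_{02})+\cdots,\\
4\Psi_{02}'&=-4\Psi_{02}-\tfrac12c\,\Psi_{11}+\tfrac12K^{-2}c\,W_{13}+\cdots,\\
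4W'&=\Delta W-K^2c\,\Psi_{02}\,e_{13}-c\,\Pi DW+\cdots.
\end{align*}
The dots stand for polynomials of degree at most two in the unknowns, with values in $\R$ or in $H^1$. They come from $\sqrt d\,Y$ and from $[\Phi]-m_0$. Their coefficients, together with their derivatives in $\lambda$, are bounded by $C(\alpha,\Pr)(\sqrt d+\ep^2)$.

Let $p=\sqrt{128/K}$ and define $\xi$ by
\[
c=p\,\xi_1,\qquad\Psi_{11}=\frac pr(\mu\xi_1-4\xi_2),\qquad\Psi_{02}=-\frac{16}r\xi_3 .
\]
Then
\begin{align*}
\xi_1'&=\xi_2+\cdots,\\
\xi_2'&=\kappa\xi_2-(\lambda-\xi_3)\xi_1+\cdots,\\
\xi_3'&=-\xi_3+\xi_1^2+\frac4K\xi_1(\kappa\xi_1-\xi_2)-\frac{pr}{128K^2}\,\xi_1W_{13}+\cdots,\\
W'&=\frac14\Delta W+\frac{4pK^2}r\,\xi_1\xi_3\,e_{13}-\frac p4\,\xi_1\Pi DW+\cdots.
\end{align*}
Apart from the dots, this differs from the system $\xi'=f$, $W'=\frac14\Delta W$ by terms of size $O(K^{-1/2})$, with constants independent of $\Pr$. These terms and the dots define $g_1$ and the first component of $g_2$.

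Since $\alpha^2j^2+l^2\ge j^2+l^2\ge1$, the semigroup $e^{\tau\Delta/4}$ satisfies (a). The energy inequality for each mode shows that the solution of $W'=\frac14\Delta W+g$, $W(0)=0$ satisfies
\[
\|W(\tau)\|_{H^2}^2\le4\int_0^\tau e^{-(\tau-s)/4}\|g(s)\|_{H^1}^2\,ds\le16\sup\|g\|_{H^1}^2 .
\]

Finally, $\del_tY+LY=\sqrt d\,\mathcal Q\mathcal N$. By Lemma \ref{lem6.1}, the free evolution decays like $e^{-\gamma\tau/(4d)}$, which gives (a) if $d\le\gamma$. The solution with zero initial value satisfies
\[
|||Y|||\le C_2\sqrt d\,\sup\|\mathcal N\|_{H^1},\qquad C_2=C_2(\alpha,\Pr).
\]
We take $C_2\sqrt d\,\mathcal N$ as the second component of $g_2$, and put the remaining factor into $\mathscr B$. This gives (b). Continuity in time holds mode by mode and passes to the sum by the same estimates.

The norms in (c) are at most $CK^{-1/2}+C(\alpha,\Pr)(\sqrt d+\ep^2)$. It remains to choose first $\alpha_0$, and then $d_0$ and $\ep_0$. \qed

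We next localize \eqref{6.2}. Let
\[
\mathcal K=\{\varphi_\tau(\xi,\lambda(a));\ \xi\in Q\cup\cS Q,\ \tfrac12\le a\le a_2,\ \tau\ge-1\}.
\]
This is a compact subset of ${\rm int}\,\cU$. Fix a smooth $\cS$-invariant function $\chi(\zeta)$ that is supported in ${\rm int}\,\cU$ and equals $1$ near $\mathcal K$. We multiply $g_1$ and $g_2$ by $\chi(\zeta)$, and by a smooth function of $\|\eta\|^2$ that equals $1$ for $\|\eta\|\le1$ and vanishes for $\|\eta\|\ge2$. We also cut off $f$, symmetrically, outside a ball that contains $\cU$ and all the passages in Theorem \ref{thm4.2} (ii). We keep the notation $f$, $g_1$, $g_2$, $\varphi_\tau$ and add the equation $\lambda'=0$.

The modified system generates a semiflow $\cF_\tau$ on $\R^4\times\mathcal H$. The set $\cU\times\mathcal H$ is forward invariant, because $\zeta$ follows $\varphi_\tau$ near $\del\cU$. From now on the constants depend only on $f$, $\cU$, $k$ and the cut-off functions.

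\begin{lem}\label{lem6.3}
If $\delta$ is small enough, there is $h\in C^k(\R^4;\mathcal H)$, with $\|h\|_{C^k}\le C\delta$, whose graph is invariant under $\cF_\tau$ and $\cS$. Let $\tilde\varphi_\tau$ be the flow of
\begin{equation}\label{6.3}
\xi'=f(\zeta)+g_1(\zeta,h(\zeta)),\qquad\lambda'=0 .
\end{equation}
There is a continuous map $\pi_0:\cU\times\{\|\eta\|\le1\}\to\R^4$ such that $(\zeta(\tau),\eta(\tau))=\cF_\tau(\zeta_0,\eta_0)$ satisfies
\begin{equation}\label{6.4}
\delta^{-1}|\zeta(\tau)-\tilde\varphi_\tau\pi_0(\zeta_0,\eta_0)|+\|\eta(\tau)-h(\zeta(\tau))\|\le Ce^{-c\tau}\|\eta_0-h(\zeta_0)\| .
\end{equation}
\end{lem}

\pf{Proof} We have $2(k+1)(1-\kappa_*)<\frac14$. By \eqref{4.2} we can therefore fix $\tau_0>0$ such that the numbers
\[
q=e^{-\tau_0/4},\qquad\Lambda=2\max\Big\{1,\ \sup_{\cU}\|D\varphi_{\tau_0}^{-1}\|\Big\}
\]
satisfy $q\Lambda^{k+1}\le\frac18$. Here $D\varphi_{\tau_0}^{-1}$ means the inverse of the matrix $D\varphi_{\tau_0}(\zeta)$.

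We solve the integral equations for the modified system by contraction, using (a)--(c), and differentiate them with respect to the initial value. Gronwall's inequality gives
\begin{equation}\label{6.5}
\|\cF_\tau-(\varphi_\tau,e^{-\tau\mathscr A})\|_{C^{k+1}(\R^4\times\mathcal H)}\le C\delta\qquad(0\le\tau\le\tau_0).
\end{equation}
No derivative in time is taken here. We write $\cF_{\tau_0}=(\cF^1,\cF^2)$.

Suppose that $h$ vanishes outside $\cU$ and $\|h\|_{C^{k+1}}\le1$. The map $\Theta_h(\zeta)=\cF^1(\zeta,h(\zeta))$ is $C\delta$-close to $\varphi_{\tau_0}$ in $C^{k+1}$. So it is a diffeomorphism of $\R^4$, and $\|D\Theta_h(\zeta)^{-1}\|\le\Lambda$ for $\zeta$ in a fixed neighborhood of $\cU$. The image of the graph of $h$ is the graph of
\[
h^+=\cF^2(\cdot,h)\circ\Theta_h^{-1}.
\]
The function $h^+$ again vanishes outside $\cU$. Indeed, a trajectory that ends outside $\cU$ has never been in $\cU$, so along it $\eta$ starts at $0$ and is not forced.

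By \eqref{6.5}, $h^+=e^{-\tau_0\mathscr A}h\circ\Theta_h^{-1}+O(\delta)$ in $C^{k+1}$. The derivatives of $h$ vanish outside $\cU$, and $q\Lambda^j\le\frac12$. The chain rule thus gives
\[
\|D^jh^+\|_\infty\le\frac12\|D^jh\|_\infty+C\sum_{i<j}\|D^ih\|_\infty+C\delta\qquad(0\le j\le k+1).
\]
Define $h_0=0$ and $h_{n+1}=h_n^+$. By induction, $\|D^jh_n\|_\infty\le C_j\delta$ for all $n$, where $C_j=2C(1+\sum_{i<j}C_i)$, provided that $\delta$ is small.

Comparing the images of $(\zeta,\eta)$ and $(\zeta,h(\zeta))$ by means of \eqref{6.5}, we obtain
\begin{equation}\label{6.6}
\|\cF^2(\zeta,\eta)-h^+(\cF^1(\zeta,\eta))\|\le2q\,\|\eta-h(\zeta)\|
\end{equation}
for $h=h_n$. In particular $\|h_{n+1}-h_n\|_\infty\le2q\|h_n-h_{n-1}\|_\infty$. So $h_n$ converges uniformly, and by interpolation in $C^k$. The limit $h$ satisfies $h^+=h$ and \eqref{6.6}.

By \eqref{6.6} and the surjectivity of $\Theta_h$, the graph of $h$ consists exactly of the points that have a backward $\cF_{\tau_0}$-orbit with bounded $\eta$. This property is preserved by $\cF_\tau$ and by $\cS$. Hence the graph is invariant under both, and $\Theta:=\Theta_h=\tilde\varphi_{\tau_0}$.

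Let $(\zeta_n,\eta_n)=\cF_{n\tau_0}(\zeta_0,\eta_0)$ with $\zeta_0\in\cU$ and $\|\eta_0\|\le1$, and put $d_*=\|\eta_0-h(\zeta_0)\|$. Then $\zeta_n\in\cU$, and \eqref{6.5}, \eqref{6.6} give
\[
\|\eta_n-h(\zeta_n)\|\le(2q)^nd_*,\qquad|\zeta_{n+1}-\Theta(\zeta_n)|\le C\delta(2q)^nd_* .
\]
The map $\Theta^{-1}$ has Lipschitz constant $\Lambda$ on balls of a fixed radius centered in $\Theta(\cU)$, and $2q\Lambda\le\frac14$. Downward induction on $j$ yields
\[
|\Theta^{j-n}(\zeta_n)-\zeta_j|\le C\delta(2q)^jd_*\qquad(0\le j\le n).
\]
In the same way $|\Theta^{-n-1}(\zeta_{n+1})-\Theta^{-n}(\zeta_n)|\le C\delta(2q\Lambda)^nd_*$. So $\Theta^{-n}(\zeta_n)$ converges uniformly to a continuous function $\pi_0(\zeta_0,\eta_0)$. This gives \eqref{6.4} at the times $n\tau_0$. For the other times it follows from \eqref{6.5}. \qed

\pf{Proof of Theorem \ref{thm4.1}} The vector field \eqref{6.3} is $\cS$-equivariant and $C\delta$-close to $f$ in $C^k$. The passages in Theorem \ref{thm4.2} (ii) take a bounded time and end transversally. We can therefore fix $\delta$ so small that the corresponding maps $\cG_a$ for \eqref{6.3} satisfy
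\[
\|\cG-H_{\cdot,b}\|_{C^k(\mathcal D)}\le b^3 .
\]
Lemma \ref{lem6.2}, with $\varrho$ so large that $|\xi|\le\varrho$ on $\cU$, then determines $\alpha_0$, $d_0$ and $\ep_0$.

For $\frac12\le a\le a_2$ we work in the slice $\lambda=\lambda(a)$. Let $\mathcal W_a$ be the set of points $\tilde\varphi_\tau(\xi)$ with $\tau>-1$ and $\xi\in{\rm int}\,Q\cup\cS\,{\rm int}\,Q$. This set is open in $\R^3$ and forward invariant. By \eqref{3.2} it lies within distance $C\delta$ of $\mathcal K$. We define
\begin{gather*}
\mathcal M_a={\rm graph}\,h|_{\mathcal W_a},\qquad\Sigma_a={\rm graph}\,h|_{{\rm int}\,Q},\qquad\pi=(\pi_0,h\circ\pi_0),\\
\mathcal O_a=\{(\zeta,\eta);\ \zeta\in{\rm int}\,\cU,\ \|\eta\|<\tfrac12,\ \pi_0(\zeta,\eta)\in\mathcal W_a\}.
\end{gather*}
For data in $\mathcal O_a$, properties (a) and (b) give $\|\eta(\tau)\|\le\frac12+C\delta$. By \eqref{6.4}, $\zeta(\tau)$ stays within distance $C\delta$ of $\mathcal K$. If $\delta$ was chosen small enough, all the cut-off functions are equal to $1$ along the trajectory. The trajectory is then a global solution of \eqref{1.1}--\eqref{1.5}. Assertions (i) and (ii) follow from \eqref{6.4} and the definition of $\cG_a$.

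Modulo $\cS$, the recurrent dynamics on $\mathcal M_a$ is a suspension of $\cG_a$, with passage times bounded above and below. Proposition \ref{prop3.2} (i), the Birkhoff--Smale theorem and \eqref{6.4} therefore give (iii).

Finally let $a$ be as in Proposition \ref{prop3.2} (ii). Let $\mathcal A$ be the union of the orbits through $\Lambda_a\cup\cS\Lambda_a$, and let $\mathfrak m$ be the $\cS$-invariant suspension of the SRB measure. Since $\Lambda_a\subset{\rm int}\,Q$ and $\cG_a$ is a local diffeomorphism, the basin of $\Lambda_a$ contains an open subset of ${\rm int}\,Q$. So the basin of $\mathcal A$ in $\mathcal M_a$ has nonempty interior. The preimage of this interior under $\pi$ is open in $\mathcal X^\ep$, and by (i) it is attracted to $\mathcal A$.

The dense orbit, the positive Lyapunov exponent and the convergence of time averages pass from $\cG_a$ to its suspension. By (i), the time averages along $u(t;u_0)$ and $u(t;\pi u_0)$ have the same limit. Since $\lambda'(a)\ne0$, a set of $a$ of positive measure corresponds to a set of $\Ra_1$ of positive measure. This proves (iv). \qed

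\end{document}
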